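\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{A short proof of a Dirac--Erd\H{o}s type theorem on disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\geq 2$. Kierstead, Kostochka and McConvey proved that a graph on at least $3k$ vertices has $k$ disjoint cycles if its vertices of degree at least $2k$ outnumber its vertices of degree at most $2k-2$ by at least $2k+t$, where $t$ is the largest number of disjoint triangles in the graph. Their proof relies on the Corr\'adi--Hajnal Theorem and on the Kierstead--Kostochka--Yeager characterization of the graphs with minimum degree at least $2k-1$ and no $k$ disjoint cycles. We give a short proof from first principles that uses neither result.
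\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.\par}

{\small Keywords: Disjoint Cycles, Disjoint Triangles, Minimum Degree.\par}

\section{Introduction}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $|G|$, $\delta(G)$ and $t(G)$ for the order of a graph $G$, its minimum degree, and the largest number of disjoint triangles in it. Given $k\geq1$, put $H_k(G)=\{v: d(v)\geq 2k\}$ and $L_k(G)=\{v: d(v)\leq 2k-2\}$.

The basic degree condition for disjoint cycles is due to Corr\'adi and Hajnal.

\begin{thm}\cite{C-H}\label{thm:C-H}
For $k\geq 1$, every graph $G$ with $|G|\geq 3k$ and $\delta(G)\geq 2k$ has $k$ disjoint cycles.
\end{thm}

Enomoto~\cite{Enomoto} and Wang~\cite{Wang} showed that it suffices for nonadjacent vertices to have degree sum at least $4k-1$. Kierstead, Kostochka and Yeager~\cite{K-K-Y} determined all exceptions with $\delta(G)=2k-1$. In another direction, Dirac and Erd\H{o}s allowed vertices of arbitrarily small degree.

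\begin{thm}\cite{D-E}\label{thm:D-E}
For $k\geq 3$, every graph $G$ with $|H_k(G)|-|L_k(G)|\geq k^2+2k-4$ has $k$ disjoint cycles.
\end{thm}

Kierstead, Kostochka and McConvey replaced the quadratic bound by a linear one. Their theorem is the subject of this paper.

\begin{thm}\cite{KKM}\label{thm:main}
For $k\geq 2$, every graph $G$ with $|G|\geq 3k$ and
\[ |H_k(G)|-|L_k(G)|\geq 2k+t(G) \]
has $k$ disjoint cycles.
\end{thm}

As noted in~\cite{KKM}, subdividing one edge of $K_{3k-1}$ shows that the bound cannot be lowered. A graph without $k$ disjoint cycles has $t(G)\leq k-1$, so the next statement follows at once. For $k\geq2$ it contains Theorem~\ref{thm:C-H}.

\begin{cor}\cite{KKM}\label{cor:3k}
For $k\geq 2$, every graph $G$ with $|H_k(G)|-|L_k(G)|\geq 3k$ has $k$ disjoint cycles.
\end{cor}

To our knowledge, the proof of Theorem~\ref{thm:main} in~\cite{KKM} is the only one in the literature. It needs three lemmas for graphs with two disjoint cycles, two auxiliary digraphs for the induction step, and Theorem~\ref{thm:C-H}. For the whole case $L_k(G)=\emptyset$ it quotes the characterization in~\cite{K-K-Y}, which in turn rests on a long Ore-type argument and on results about equitable coloring.

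Our proof quotes none of these theorems and has no separate base case $k=2$. The induction on $k$ takes place in a single exchange lemma (Lemma~\ref{lemma:exchange}), and its last step is a degree count in a forest (Lemma~\ref{lemma:forest}). The exchange lemma is used for two purposes. Applied to a triangle, it shows that a minimal counterexample has $L_k(G)=\emptyset$. Applied to a $4$-cycle, it gives a restriction that lets a short count replace the theorem of~\cite{K-K-Y}.

Several ingredients are borrowed. From~\cite{KKM}, which builds on~\cite{D-E}, we take contraction at vertices of small degree, the shifting of vertices along a chain of triangles, the growth of a triangle to a five-vertex set, and the use of dominating vertices in small graphs. That paper also deletes $4$-cycles, in graphs with no two disjoint triangles. Choosing short cycles and examining the forest that remains is the method of~\cite{Enomoto, Wang, K-K-Y}, and Lemmas~\ref{lemma:edges} and~\ref{lemma:paths} are routine exchanges of the kind used there. Lemma~\ref{lemma:factor} is a special case of the Enomoto--Wang theorem. We claim no novelty for it, and prove it only to keep the paper self-contained.

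Section~\ref{sec:tools} fixes notation and proves three small lemmas. Section~\ref{sec:3k} treats graphs of order $3k$, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Notation and Tools}\label{sec:tools}

We often identify a subgraph with its vertex set. For a family $\mathcal S$ of subgraphs, $V(\mathcal S)$ is the union of their vertex sets. The number of edges between disjoint sets $U$ and $U'$ is $\|U,U'\|$, and we say that $U$ \emph{sends} these edges to $U'$. A vertex is \emph{complete} to a set if it is adjacent to all vertices of the set. A vertex set, possibly empty, is \emph{tiled} if it can be partitioned into triangles.

Given $k$ and $G$, a vertex is \emph{high}, \emph{middle} or \emph{low} according as its degree is at least $2k$, exactly $2k-1$, or at most $2k-2$. Its \emph{weight} $w(v)=w_{k,G}(v)$ is then $1$, $0$ or $-1$, respectively. The weight of a set is the sum of the weights of its members. Thus the hypothesis of Theorem~\ref{thm:main} reads $w(G)\geq 2k+t(G)$, and
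\begin{equation}\label{eq:deg}
d(v)\geq 2k-1+w(v)\quad\text{whenever } w(v)\geq 0.
\end{equation}

\begin{lemma}\label{lemma:edges}
Let $uu'$ and $vv'$ be disjoint edges avoiding a triangle $T$, and let $U=\{u,u',v,v'\}$. If $\|U,T\|\geq 9$, then $T\cup (U-q)$ is tiled for some $q\in U$.
\end{lemma}

\begin{proof}
Some vertex of $U$, say $u$, is complete to $T$. If $v$ and $v'$ have a common neighbor $y\in T$, take the triangles $vv'y$ and $T-y+u$. Otherwise $vv'$ sends exactly three edges to $T$ and $uu'$ sends six. We may then assume that $v$ is complete to $T-y$ for some $y\in T$, and take $uu'y$ and $T-y+v$.
\end{proof}

\begin{lemma}\label{lemma:paths}
Let a cycle $C$ and paths $P_1,P_2$ with $|P_1|,|P_2|\geq2$ be pairwise disjoint, and let $U$ be the set of the four ends of the paths. Suppose $G[C\cup P_1\cup P_2]$ has no two disjoint cycles.
\begin{enumerate}[(a)]
\item If each vertex of $U$ has at most two neighbors on $C$, then $\|U,C\|\leq 6$.
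\item If $C$ is a triangle, then $\|U,C\|\leq 7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ be the number of edges from the ends of $P_i$ to $C$. We may assume $e_1\geq e_2$ and $e_1\geq 4$. No vertex of $C$ receives more than two of the $e_1$ edges, so $C$ can be cut into two disjoint arcs that each receive at least two of them. Each arc then spans a cycle with $P_1$, so the other arc receives at most one edge from $P_2$. Hence $e_2\leq 2$. This proves (a), and also (b) unless $e_1=6$. If $C$ is a triangle and $e_1=6$, then the argument applies to every cut. Since any two vertices of $C$ form an arc, $e_2\leq 1$.
\end{proof}

\begin{lemma}\label{lemma:forest}
Let $F$ be a forest, and let $f:V(F)\to\{-1,0,1\}$ satisfy $f(F)\geq 2$ and $d_F(v)\geq f(v)+1$ for all $v$. Call $v$ \emph{tight} if $f(v)\geq 0$ and $d_F(v)=f(v)+1$. Then $F$ has two disjoint paths whose ends are four distinct tight vertices.
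\end{lemma}

\begin{proof}
Isolated vertices have $f=-1$, so we may delete them. Now $f(v)=d_F(v)-1$ if $v$ is tight, and $f(v)\leq d_F(v)-2$ otherwise. Suppose the lemma fails. Pairwise intersecting subtrees of a forest have a common vertex, so some vertex $z$ lies on every path that joins two tight vertices. Each component $K$ of $F-z$ then has at most one tight vertex and sends at most one edge to $z$. Therefore
\[ f(K)\leq 1+\sum_{v\in K}(d_F(v)-2)\leq 1+(2|K|-1)-2|K|=0, \]
and $f(F)\leq f(z)\leq 1$, a contradiction.
\end{proof}

\section{Graphs with $3k$ vertices}\label{sec:3k}

\begin{lemma}\label{lemma:factor}
If $|G|=3k$, no vertex is low, and at most one vertex is middle, then $V(G)$ is tiled.
\end{lemma}

\begin{proof}
Let $G$ be an edge-maximal counterexample. Any $j$ vertices have degree sum at least $2kj-1$. By maximality, $V(G)$ splits into an induced path $u_1cu_2$ and $k-1$ triangles. The path sends at least $6k-5$ edges to the triangles, and so at least seven to one of them, say $T$. If $u_1$ were complete to $T$, then $c$ and $u_2$ would have a common neighbor $p\in T$, and the triangles $cu_2p$ and $T-p+u_1$ would complete a tiling. The same holds for $u_2$. So $c$ is complete to $T$, and $u_1,u_2$ have two neighbors each in $T$. Write $T=abu_3$, where $u_1u_3\notin E(G)$. Then $u_2u_3\notin E(G)$, since otherwise $abu_1$ and $cu_2u_3$ complete a tiling. Thus $I=\{u_1,u_2,u_3\}$ is independent, and its vertices are complete to the triangle $K=abc$.

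Next, $I$ sends at least $6k-10$ edges to the other $k-2$ triangles, and so at least seven to one of them, say $D$. By symmetry, $u_1$ is complete to $D$, and $u_2,u_3$ have a common neighbor $y\in D$. The set $N=I\cup K\cup D$ is not tiled. Hence no vertex $p\in D$ has a neighbor in $K$ and a neighbor in $\{u_2,u_3\}$: if, say, $pcu_2$ is a triangle, then it tiles $N$ together with $abu_3$ and $D-p+u_1$.

It follows that $y$ has at most $5$ neighbors in $N$, and that $\{c,u_2,u_3\}$ sends at most $6$ edges to $D$. The degrees of $c,u_2,u_3$ in $G[I\cup K]$ add up to $11$. So $U=\{c,u_2,y,u_3\}$ sends at least $8k-1-22>8(k-3)$ edges to the remaining $k-3$ triangles, and at least nine to one of them, say $D'$. By Lemma~\ref{lemma:edges}, applied to $cu_2$ and $yu_3$, the set $D'\cup(U-q)$ is tiled for some $q\in U$. But $(N\setminus U)+q$ is tiled too, by $abu_1$ and $D$ if $q=y$, and by $abq$ and $D-y+u_1$ otherwise. So $V(G)$ is tiled.
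\end{proof}

\begin{cor}\label{cor:factor}
If $|G|=3k$ and $w(G)\geq 2k+t(G)$, then $V(G)$ is tiled.
\end{cor}

\begin{proof}
Suppose $t:=t(G)<k$. If $G$ has $m$ middle and $\ell$ low vertices, then $w(G)=3k-m-2\ell$, so $m+2\ell\leq k-t$. Let $Y$ consist of all low and middle vertices, except for one middle vertex when $m\geq 1$. Then $|Y|<k-t$. Join each vertex of $Y$ to all other vertices. By Lemma~\ref{lemma:factor}, the new graph has $k$ disjoint triangles. More than $t$ of them avoid $Y$ and so lie in $G$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Among the counterexamples for all $k\geq 2$, choose one, $G$, of least order. Put $w=w_{k,G}$ and $t=t(G)$. Then $t\leq k-1$, and $|G|\geq 3k+1$ by Corollary~\ref{cor:factor}.

\begin{lemma}\label{lemma:contract}
Every low vertex lies in a triangle, and so does every edge with two middle ends.
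\end{lemma}

\begin{proof}
Deleting a vertex of degree at most $1$ does not decrease the total weight, so $\delta(G)\geq 2$ by minimality. Suppose an edge $xy$ lies in no triangle, where $x$ is low or both $x$ and $y$ are middle. Contract $xy$. The new vertex has degree $d(x)+d(y)-2$, which is at least $d(y)$ in the first case and at least $2k$ in the second. All other degrees are unchanged. So the total weight grows by at least $1$, while $t$ grows by at most $1$. Contraction does not increase the number of disjoint cycles, so we have a smaller counterexample.
\end{proof}

The next lemma says that we can shift a family of triangles so as to uncover a vertex with three neighbors in a given set $Q$.

\begin{lemma}\label{lemma:exchange}
Let $Q$, $Z$, $A$ be disjoint vertex sets, where $A$ is tiled. Suppose that either
\begin{enumerate}[(a)]
\item $G[Q]\in\{K_3,K_4,K_5-e,K_5\}$, $Q$ contains a low vertex, and $|Q|+2|Z|\leq 5$; or
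\item $Q$ is the vertex set of a $4$-cycle, $w(Q)\leq 2$, and $Z=\emptyset$.
\end{enumerate}
Then there are $v_0\notin Q\cup Z\cup A$ and $v\in A+v_0$ such that $A+v_0-v$ is tiled and $\|v,Q\|\geq 3$.
\end{lemma}

\begin{proof}
Fix a partition $\T$ of $A$ into triangles. Call a vertex $v$ \emph{free} if there is a sequence $v_0,\dots,v_j=v$ with $j\geq0$ such that $v_0\notin Q\cup Z\cup A$ and, for $1\leq i\leq j$, the vertex $v_i$ lies in a triangle $T_i\in\T$ to which $v_{i-1}$ is complete. In a shortest such sequence the $T_i$ are distinct, and replacing each $T_i$ by $T_i-v_i+v_{i-1}$ shows that $A+v_0-v$ is tiled. So suppose, for a contradiction, that no free vertex has three neighbors in $Q$.

Each triangle of $\T$ has three free vertices or none. Let $\R$ be the set of those with none, and put $r=|\R|$, $G'=G-Q-V(\R)$ and $k'=k-r-1$. Since $G[Q]$ has a spanning cycle, $k'\geq 1$ and $G'$ has no $k'$ disjoint cycles. All vertices of $G'-Z$ are free, so
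\begin{equation}\label{eq:two}
\text{each vertex of $G'-Z$ has at most two neighbors in $Q$ and in each triangle of $\R$.}
\end{equation}
Define $f$ on $V(G')$ to be $-1$ on $Z$ and to agree with $w$ elsewhere. By~\eqref{eq:two}, $f(v)\leq w_{k',G'}(v)$ for all $v\in V(G')$. Both (a) and (b) give $w(Q)+2|Z|\leq 2+t(G[Q])$. Also $t\geq t(G')+r+t(G[Q])$. Hence
\begin{equation}\label{eq:weight}
f(G')\geq 2k+t-3r-w(Q)-2|Z|\geq 2k'+t(G').
\end{equation}

\medskip
\noindent\textbf{Case 1:} $k'=1$. Then $G'$ is a forest, and Lemma~\ref{lemma:forest} gives two disjoint paths in $G'$ with tight ends. These ends are not in $Z$, and by~\eqref{eq:deg} each has at least $2k-2=2(r+1)$ neighbors outside $G'$. By~\eqref{eq:two}, each has exactly two neighbors in $Q$. So by Lemma~\ref{lemma:paths}(a), $G-V(\R)$ has two disjoint cycles. With $\R$ they make $k$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $k'\geq 2$. By~\eqref{eq:weight} and minimality, $|G'|<3k'$. As $|G|\geq 3k+1$ and $|Q|\leq5$, this forces $|G|=3k+1$, $|Q|=5$ and $|G'|=3k'-1$. Adding a dominating vertex to $G'$ raises its weight with respect to $k'$ by at least $1$, and raises $t(G')$ by at most $1$. So by Corollary~\ref{cor:factor}, $V(G')$ splits into $k'-1$ triangles and an edge. Also $Q$ splits into an edge and a triangle containing a low vertex $x$. Thus $V(G)$ splits into $k-1$ triangles and two edges. Now $w(G)\geq 3k-1=|G|-2$, so all vertices other than $x$ are high. The ends of the two edges induce a forest, so they send at least $8k-6>7(k-1)$ edges to the triangles. By Lemma~\ref{lemma:paths}(b), $G$ has $k$ disjoint cycles, a contradiction.
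\end{proof}

\begin{lemma}\label{lemma:nolow}
$G$ has no low vertex.
\end{lemma}

\begin{proof}
Suppose $x$ is low. By Lemma~\ref{lemma:contract}, some tiled set contains $x$. Write a largest one as a disjoint union $Q\cup A$, where $Q$ is a triangle containing $x$ and $A$ is tiled. Apply Lemma~\ref{lemma:exchange}(a) three times with $Z=\emptyset$, each time replacing $Q$ by $Q+v$ and $A$ by $A+v_0-v$. This does not change $|A|$. The set $Q$ first induces $K_4$, then $K_5-e$ or $K_5$. Finally it has six vertices, and by maximality it is not tiled.

The first five vertices of $Q$ form a triangle $abc$ and two vertices $u_1,u_2$ complete to it. The sixth vertex, $u_3$, has at least three neighbors among them, and so at least one in $abc$, say $a$. If $u_3$ is adjacent to $u_1$, then $au_1u_3$ and $bcu_2$ tile $Q$; similarly for $u_2$. So $u_3$ is complete to $abc$ as well, and by symmetry we may assume $x\in\{a,b,u_1\}$.

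Apply Lemma~\ref{lemma:exchange}(a) once more, to the triangle $abu_1$, the set $Z=\{c\}$, and $A$. We obtain $v_0$ and $v$, where $v$ is complete to $abu_1$. By symmetry between $u_2$ and $u_3$, assume $v_0\neq u_2$. Then $au_1v$, $bcu_2$ and $A+v_0-v$ form a tiled set of size $|A|+6$ that contains $x$, contrary to maximality.
\end{proof}

\begin{lemma}\label{lemma:C4}
A $4$-cycle that avoids some $t$ disjoint triangles has weight at least $3$.
\end{lemma}

\begin{proof}
Otherwise apply Lemma~\ref{lemma:exchange}(b), with $A$ the union of these triangles. The vertex $v$ is adjacent to both ends of an edge of the $4$-cycle, and so $G$ has $t+1$ disjoint triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:nolow}, \eqref{eq:deg} holds for every vertex. Choose a set $\C$ of disjoint cycles so that
\begin{enumerate}[(O1)]
\item $\C$ has as many triangles as possible, then as many $4$-cycles, and so on; and
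\item subject to (O1), $F:=G-V(\C)$ has as many edges as possible.
\end{enumerate}
Put $s=|\C|$, so that $1\leq s\leq k-1$. Then $\C$ has exactly $t$ triangles, its cycles are induced, and $F$ is a forest. We record three facts.
\begin{enumerate}[(F1)]
\item Let $D\in\C$ with $|D|\geq4$, and let $v$ lie in $F$ or on another cycle of $\C$ of length at least $|D|$. Then $\|v,D\|\leq 2$. If equality holds, then $|D|=4$ and the two neighbors are opposite on $D$.
\item Two disjoint edges avoiding the triangles of $\C$ send at most eight edges to each of these triangles.
\item If $s=t$, then $w(F)\geq 2$.
\end{enumerate}
Indeed, if (F1) fails, then $G[D+v]$ has a cycle shorter than $D$, contrary to (O1). Lemma~\ref{lemma:edges} gives (F2), and $w(F)\geq 2k+t-3t\geq2$ gives (F3). Let $X=\{v\in V(F): d_F(v)\leq 1\}$.

\medskip
\noindent\textbf{Case 1:} $|X|\geq 3$. We claim that $\|X,D\|\leq 2|X|$ for all $D\in\C$. This is clear unless some $v\in X$ has at least three neighbors on $D$, and then $D$ is a triangle by (F1). For each $y\in D$ we can replace $D$ by $D-y+v$, so (O2) gives $\|y,F-v\|\leq d_F(v)\leq 1$. Thus $\|X,D\|\leq 6$, and the claim holds.

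On the other hand, each vertex of $X$ has at least $2k-2\geq 2s$ neighbors in $V(\C)$. So equality holds throughout: $s=k-1$, each vertex of $X$ is a middle vertex of degree $1$ in $F$, and $\|X,D\|=2|X|$ for all $D\in\C$.

If some $D\in\C$ is not a triangle, then by (F1) it is a $4$-cycle on which every vertex of $X$ has two opposite neighbors. Two vertices of $X$ have the same pair of neighbors on $D$, and with this pair they form a $4$-cycle that violates Lemma~\ref{lemma:C4}. So $s=t$. By (F3), Lemma~\ref{lemma:forest} applies to $F$ with $f=w$. By~\eqref{eq:deg}, the four tight ends send at least $8(k-1)$ edges to the $k-1$ triangles of $\C$. So Lemma~\ref{lemma:paths}(b) yields $k$ disjoint cycles, a contradiction.

\medskip
\noindent\textbf{Case 2:} $|X|\leq 2$. We first show that $|F|\geq 4$. If $s=t$, this follows from $|G|\geq 3k+1$. Otherwise let $C$ be a longest cycle of $\C$. By (F1) and (F2), any four consecutive vertices of $C$ send at most eight edges to each $D\in\C-C$. Averaging gives $\|C,D\|\leq 2|C|$, and so
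\[ \|C,F\|\geq (2k-1)|C|+w(C)-2|C|-2|C|(k-2)=|C|+w(C). \]
If $|C|\geq 5$, then (F1) gives $|F|\geq 5$. If $|C|=4$, then (F1) and Lemma~\ref{lemma:C4} give $2|F|\geq 7$.

Since $|F|\geq4$ and $|X|\leq2$, the forest $F$ is a path. Let $U$ consist of its two ends and any two of its inner vertices. Then $U$ is the set of ends of two disjoint subpaths of $F$, and by~\eqref{eq:deg},
\[ \|U,V(\C)\|\geq 8k-10+w(U). \]
When these subpaths are the first and last edges of $F$, (F1) and (F2) give $8k-10\leq 8s$. So $s=k-1$, and $G[F\cup D]$ has no two disjoint cycles for any $D\in\C$. Now Lemma~\ref{lemma:paths} and (F1) give $8s-2+w(U)\leq 7t+6(s-t)$ for every choice of $U$. That is,
\begin{equation}\label{eq:final}
w(U)+s+(s-t)\leq 2.
\end{equation}
Thus $w(U)\leq 1$ for every $U$, so $F$ has at most one high vertex. By (F3), $s>t$. Then~\eqref{eq:final} forces $s=1$, $t=0$, and $w(U)=0$ for every $U$. So $G$ is triangle-free and has an edge with two middle ends, contrary to Lemma~\ref{lemma:contract}.
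\end{proof}

\section{Concluding remarks}

\begin{remark}
If one is willing to quote~\cite{K-K-Y}, as is done in~\cite{KKM}, then much of the above can be skipped. That paper implies Theorem~\ref{thm:main} for graphs with no low vertex. This covers Lemma~\ref{lemma:factor}, makes part (b) of Lemma~\ref{lemma:exchange} unnecessary, and ends the proof at Lemma~\ref{lemma:nolow}.
\end{remark}

\begin{remark}
Kierstead, Kostochka and McConvey~\cite{KKM} asked whether $w(G)\geq 2k$ suffices when $|G|\geq 4k+1$. In~\cite{KKM2} they used Theorem~\ref{thm:main} to confirm this for $|G|\geq 19k$. Our argument does not decide the question, because~\eqref{eq:weight} uses the term $t(G)$ to pay for deleting triangles of weight $3$.
\end{remark}

\end{document}
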